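\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Localized solutions without symmetry]{Localized solutions of the Hammerstein equation with a steep sigmoid: arbitrary shape, arbitrary dimension and uniform stability}
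\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $u=\omega*f_\beta(u)$ in $\R^n$, where the kernel $\omega$ is even and the sigmoid $f_\beta$ tends to a step function as $\beta\to\infty$. We prove that a regular localized solution of the limit equation persists for large $\beta$ if it is non-degenerate modulo rigid motions. The solution need not have any symmetry, the kernel may be unbounded, and the sigmoid need not vanish below the threshold. The perturbed solution is locally unique up to rigid motions. We give a sharp convergence rate and a geometrically convergent iteration scheme. Degenerate solutions persist under a topological or a variational condition. For the associated neural field equation we prove nonlinear orbital stability and instability, with a basin of attraction and a decay rate that do not depend on $\beta$. As applications we obtain stable asymmetric solutions on the line and stable spots in every dimension $n\ge2$.
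\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:H}
u=\cH_\beta u,\qquad (\cH_\beta u)(x):=\int_{\R^n}\omega(x-y)f_\beta(u(y))\,dy .
\end{equation}
The kernel $\omega$ is even, and the non-decreasing functions $f_\beta:\R\to[0,1]$ tend to $f_\infty=\chi_{(h,\infty)}$, $h>0$, as $\beta\to\infty$. Standard choices are the logistic function
\begin{equation}\label{eq:logistic}
f_\beta(t)=\big(1+e^{-\beta(t-h)}\big)^{-1}
\end{equation}
and the Hill function
\begin{equation}\label{eq:hill}
f_\beta(t)=\frac{\beta^p(t-h)_+^p}{1+\beta^p(t-h)_+^p},\qquad p>0 .
\end{equation}
For $\beta=\infty$, localized solutions, or bumps, can often be written down, and their stability is usually inferred from a formal linearization on the boundary of the set $\{u>h\}$, see \cite{Amari,OLC,DH}. The question is what such calculations prove about finite $\beta$.

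Our starting point is the main theorem of Oleynik, Ponosov, Kostrykin and Sobolev \cite{OPKS}. They take $n=1$, a Lipschitz kernel, and Lipschitz sigmoids that vanish below $h$, which excludes \eqref{eq:logistic}. They show that an even, regular, non-degenerate bump of the limit equation is a $C^1$-limit of bumps for finite $\beta$, and that these can be found by iteration. Higher dimensions and Lyapunov stability are listed there as directions for further work.

Another approach, which requires a non-zero topological degree, was developed in \cite{OPW} and extended to bounded domains of $\R^n$ in \cite{BPW}. It gives no uniqueness. Particular stable and unstable bumps on the line were obtained by order methods in \cite{KA,KO}, and travelling fronts were continued from the step function in \cite{Dyson}. An unpublished manuscript on the steep limit is mentioned in \cite{KKO}. We have not seen it, and it may overlap with the one-dimensional case of our stability theorem. The closest multidimensional result we know comes from fluid mechanics. Radu and Stevenson \cite{RS} use a Newton method to smooth planar rotating vortex patches that are non-degenerate within a class of dihedral symmetry. Their equation has a logarithmic kernel and a rotation term, so it is not a case of \eqref{eq:H}, but their linearized operator is of the same kind as ours.

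We improve the theorem of \cite{OPKS} in the following ways.
\begin{itemize}
\item The dimension is arbitrary and the bump need not be symmetric. Such a bump is never an isolated fixed point, since it can be translated and possibly rotated. Hence neither the fixed point index nor the usual Implicit Function Theorem applies to it directly.
\item Unbounded kernels, the logistic function and sigmoids that are not Lipschitz at the threshold are admitted.
\item Uniqueness up to rigid motions holds in a fixed ball of the supremum norm. The distance to the limit bump is $O(\|f_\beta-f_\infty\|_{L^1(0,2h)})$, and this order is exact throughout the setting of \cite{OPKS}.
\item For existence, non-degeneracy can be replaced by a non-trivial Conley index or by strict local minimality of an energy.
\item The eigenvalues of the limit problem decide nonlinear stability, with constants that are uniform in $\beta$.
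\end{itemize}

Several ingredients are borrowed. The limit derivative, the Newton scheme with frozen derivative, and the use of interpolation to get convergence in norm come from \cite{OPKS}. The energy is the known Lyapunov functional of neural fields \cite{Kubota}. Variational reduction and the removal of Lagrange multipliers by invariance are classical in smooth problems \cite{Dancer,AB}. The new ingredient is a linearization estimate that is uniform up to $\beta=\infty$ and in which only one of the two compared functions has to cross the threshold transversally (Proposition \ref{prop:lin}).

Section \ref{sec:ex} recalls two models that lead to \eqref{eq:H}, and Section \ref{sec:not} fixes notation. The assumptions and the three main theorems are in Section \ref{sec:frame}, and the proofs are in Section \ref{sec:proof}. In Section \ref{sec:appl} we check the hypotheses for concrete kernels. Section \ref{sec:out} lists what remains open.

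\section{Examples}\label{sec:ex}

\subsection{FitzHugh--Nagumo equation}
If the cubic term of the FitzHugh--Nagumo system is replaced by $-u+f_\beta(u)$, as in \cite{McKean} for $\beta=\infty$ and in \cite{OPKS} for finite $\beta$, the steady states satisfy
\begin{equation}\label{eq:FN}
-\Delta u+\alpha^2u=f_\beta(u),\qquad \alpha>0 .
\end{equation}
For bounded $u$ this is \eqref{eq:H}, with $\omega$ the Green function of $-\Delta+\alpha^2$. This kernel is positive, radial and strictly decreasing. It belongs to $W^{1,1}(\R^n)$ and has integral $\alpha^{-2}$. For $n\ge2$ it is unbounded.

\subsection{Neural field model}
Solutions of \eqref{eq:H} are the equilibria of the Amari equation \cite{Amari}
\begin{equation}\label{eq:amari}
\partial_tu=-u+\cH_\beta u .
\end{equation}
A typical kernel is the difference of Gaussians
\begin{equation}\label{eq:DoG}
\omega(x)=e^{-|x|^2}-Me^{-|x|^2/\varrho^2}.
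\end{equation}
Small radial spots were constructed in \cite{FRL} for a kernel that turns \eqref{eq:H} into a differential equation. The kernel \eqref{eq:DoG} admits no such reduction.

By a solution of \eqref{eq:amari} we mean a Borel function on $\R^n\times[0,\infty)$, with $u(0)$ bounded, that satisfies
\[
u(t)=e^{-t}u(0)+\int_0^te^{s-t}\,\cH_\beta u(s)\,ds
\]
at every point. If $f_\beta$ is Lipschitz, Picard iteration gives exactly one solution for each initial value. For other $f_\beta$ our statements apply to every solution that exists.

\section{Notation}\label{sec:not}
All function spaces are over $\R^n$ unless a domain is indicated.
\begin{itemize}
\item $B$ is the space of bounded Borel functions, with $\|v\|_\infty=\sup|v|$.
\item $BC$ and $C_0$ are its subspaces of continuous functions and of continuous functions that vanish at infinity.
\item $\|v\|_\Lip=\|v\|_\infty+\|\nabla v\|_{L^\infty}$ for a bounded Lipschitz function $v$. On the space $BC^1$ of continuously differentiable functions of this kind we also write $\|v\|_{C^1}$.
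\item $\cY=W^{1,1}+(L^1\cap C_0)$, with the norm
\[
\|\varphi\|_\cY=\inf\{\|\varphi_1\|_{W^{1,1}}+\|\varphi_2\|_{L^1}+\|\varphi_2\|_\infty:\ \varphi=\varphi_1+\varphi_2\}\ \ge\ \|\varphi\|_{L^1}.
\]
Rigid motions are isometries of $\cY$ and $C_c^\infty$ is dense in $\cY$. Hence translations act continuously on $\cY$.
\end{itemize}
Parameter vectors are set in boldface. Constants $C$ do not depend on $\beta$. The phrase ``for large $\beta$'' includes $\beta=\infty$.

\section{Framework and main results}\label{sec:frame}

\begin{assumption}\label{ass:f}
We have $h>0$ and $f_\infty=\chi_{(h,\infty)}$, and
\begin{itemize}
\item[(1)] each $f_\beta:\R\to[0,1]$ is non-decreasing;
\item[(2)] $f_\beta(t)\to f_\infty(t)$ as $\beta\to\infty$ for every $t\ne h$;
\item[(3)] for every $a>0$, the Lipschitz constants of $f_\beta$ on $(-\infty,h-a]$ and on $[h+a,\infty)$ tend to zero as $\beta\to\infty$.
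\end{itemize}
\end{assumption}

We measure the distance to the step function by
\[
d_\beta:=\int_0^{2h}|f_\beta(t)-f_\infty(t)|\,dt\ \to0 .
\]
Both \eqref{eq:logistic} and \eqref{eq:hill} satisfy Assumption \ref{ass:f}. For \eqref{eq:logistic}, $d_\beta$ is of order $\beta^{-1}$. For \eqref{eq:hill} it is of order $\beta^{-1}$, $\beta^{-1}\ln\beta$ or $\beta^{-p}$ according as $p>1$, $p=1$ or $p<1$.

\begin{assumption}\label{ass:omega}
The kernel $\omega$ is even and $\omega=\omega_1+\omega_2$, where $\omega_1\in W^{1,1}$ and $\omega_2$ is integrable and Lipschitz. In particular, $\omega\in\cY$.
\end{assumption}

Symmetry of the solutions is not required, but it may be used when present. We therefore fix a closed subgroup $K\subset O(n)$ that leaves $\omega$ invariant. \emph{All solutions of \eqref{eq:H} and \eqref{eq:amari}, and all perturbations of them, are taken $K$-invariant.} The main case is $K=\{\mathsf I\}$, where this is no restriction. Let $G$ be the Lie group of rigid motions $g(x)=\mathsf Rx+x_0$ that commute with every element of $K$ and satisfy $\omega\circ\mathsf R=\omega$.

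\subsection{Properties of $\cH_\beta$}
Put
\[
\kappa(\rho)=\rho+\sup_{|y|\le\rho}\|\omega(\cdot+y)-\omega\|_\cY,\qquad
[v]_s=\sup_{x\ne y}\frac{|v(x)-v(y)|}{\kappa(|x-y|)^s}.
\]
Then $\kappa(\rho)\to0$ as $\rho\to0$. Let $X$ be the Banach space of $K$-invariant functions with finite norm $\|v\|_X=\|v\|_\infty+[v]_{1/2}$. It contains the bounded Lipschitz $K$-invariant functions, $G$ acts on it by isometries, and
\begin{equation}\label{eq:interp}
\|v\|_X\le\|v\|_\infty+\big(2\|v\|_\infty[v]_1\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:H}
{\rm(i)} For $u\in B$ and $g\in G$ we have $\|\cH_\beta u\|_\infty\le\|\omega\|_{L^1}$, $[\cH_\beta u]_1\le1$ and $\cH_\beta(u\circ g)=(\cH_\beta u)\circ g$.

{\rm(ii)} If $q\in L^1$ and $|q|\le1$, then $\omega*q\in BC^1\cap C_0$. Moreover, $\|\omega*q\|_{C^1}\to0$ as $\|q\|_{L^1}\to0$, uniformly in such $q$.
\end{lemma}
\begin{proof}
Part (i) follows from $0\le f_\beta\le1$ and a change of variables. For (ii), each of $\omega$ and $\nabla\omega$ is the sum of a bounded function and a function of arbitrarily small $L^1$-norm. The convolution of an integrable function with a bounded one is uniformly continuous. Since $\omega*q$ is also integrable, it vanishes at infinity.
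\end{proof}

\subsection{Regular bumps and the limit problem}

\begin{definition}
A function $u\in BC^1$ is a \emph{regular bump} if the set $\{u>h\}$ is non-empty, $\limsup_{|x|\to\infty}u(x)<h$, and $\nabla u\ne0$ on $\{u=h\}$.
\end{definition}

The set $\{u>h\}$ may have several components, and holes.

\begin{assumption}\label{ass:u}
The function $u_\infty$ is a regular bump and $u_\infty=\cH_\infty u_\infty$.
\end{assumption}

Write $\Omega=\{u_\infty>h\}$, so that $u_\infty=\omega*\chi_\Omega\in C_0$. The boundary $\Gamma=\{u_\infty=h\}$ is a compact $C^1$ hypersurface. Let $\sigma$ be its surface measure (counting measure if $n=1$) divided by $|\nabla u_\infty|$. The divergence theorem says that
\begin{equation}\label{eq:gauss}
\nabla\chi_\Omega=(\nabla u_\infty)\,\sigma .
\end{equation}
Define
\[
\langle v,w\rangle=\int_\Gamma vw\,d\sigma,\qquad Sv=\omega*(v\sigma).
\]
The operator $S$ is the formal derivative of $\cH_\infty$ at $u_\infty$. By Lemma \ref{lem:S} below, it is compact on $X$ and symmetric with respect to $\langle\cdot,\cdot\rangle$. Its non-zero eigenvalues are those of the operator $v\mapsto(Sv)|_\Gamma$ on the $K$-invariant part of $C(\Gamma)$.

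We regard the Lie algebra $\mathfrak g$ of $G$ as a space of affine, divergence-free vector fields, and set
\[
\cN=\ker(I-S)\subset X,\qquad \cT=\{\xi\cdot\nabla u_\infty:\ \xi\in\mathfrak g\},\qquad m=\dim\cN,\quad k=\dim\cT .
\]
Differentiate $u_\infty\circ g=\omega*(\chi_\Omega\circ g)$ along $g=\exp(t\xi)$ in the sense of distributions. By \eqref{eq:gauss} the result is $\xi\cdot\nabla u_\infty=S(\xi\cdot\nabla u_\infty)$. Hence $\cT\subset\cN$.

\begin{definition}
The bump $u_\infty$ is \emph{non-degenerate} if $\cN=\cT$.
\end{definition}

\subsection{Existence, approximation and stability for large $\beta$}
Assumptions \ref{ass:f}--\ref{ass:u} are in force in the three theorems.

\begin{theorem}\label{th:1}
Let $u_\infty$ be non-degenerate. There are $\delta_*,C>0$ such that the following holds for large $\beta$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:H} has a regular bump solution $u_\beta$ with
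\[
\|u_\beta-u_\infty\|_\infty\le Cd_\beta,\qquad \|u_\beta-u_\infty\|_{C^1}\to0\quad(\beta\to\infty).
\]
\item[(ii)] Every solution $u\in B$ with $\|u-u_\infty\|_\infty\le\delta_*$ equals $u_\beta\circ g$ for some $g\in G$.
\item[(iii)] If $f_\beta=0$ on $(-\infty,h)$, then every solution satisfies $\|u-u_\infty\|_\infty\ge d_\beta/C$. If in addition $\omega$ is Lipschitz, then $\|u_\beta-u_\infty\|_{C^1}\le Cd_\beta$.
\item[(iv)] There is a vector $\be=(e_1,\dots,e_m)$ of functions in $C^\infty_c$, independent of $\beta$, such that $u_0=u_\infty$ and the linear problems
\begin{equation}\label{eq:scheme}
\begin{aligned}
(I-S)(u_{j+1}-u_j)-\bc_{j+1}\cdot\be&=\cH_\beta u_j-u_j,\\
\langle\be,u_{j+1}-u_j\rangle&=\int\be\,(\chi_\Omega-f_\beta(u_j))\,dx
\end{aligned}
\end{equation}
determine a unique sequence $(u_{j+1},\bc_{j+1})\in X\times\R^m$, $j=0,1,\dots$ It satisfies
\[
\|u_j-u_\beta\|_\infty\le Cd_\beta\,\mu_\beta^{\,j},\qquad\text{where }\mu_\beta\to0\text{ as }\beta\to\infty .
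\]
If $\omega\in W^{1,1}$ or $f_\beta=0$ on $(-\infty,h)$, then $\cH_\beta u_j\to u_\beta$ in $BC^1$ as $j\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $n=1$ and $K=\{\pm1\}$. Then $\cT=\{0\}$, the Jacobian condition of \cite{OPKS} is equivalent to $\cN=\{0\}$, and \eqref{eq:scheme} becomes the scheme of that paper. Thus Theorem \ref{th:1} contains the main theorem of \cite{OPKS}. Our proof does not use that theorem. It also avoids a difficulty in the argument given there: $I-S$ is treated as an invertible map from $C^1$ to $C^{0,\alpha}$ on an interval, although such a map is compact and hence not onto.
\end{remark}

The next theorem does not assume non-degeneracy. For a bounded Borel set $A$ put
\[
J(A)=h|A|-\frac12\int_A\int_A\omega(x-y)\,dx\,dy .
\]

\begin{theorem}\label{th:2}
There are $\delta_*,C>0$, a ball $O\subset\R^{m-k}$ centred at $0$ and, for large $\beta$, maps $V_\beta:O\to BC^1$ and functions $\Phi_\beta\in C^{1,1}(O)$ with the following properties.
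\begin{itemize}
\item[(i)] $V_\beta(\by)$ solves \eqref{eq:H} if and only if $\nabla\Phi_\beta(\by)=0$, and it is then a regular bump. Every solution $u\in B$ with $\|u-u_\infty\|_\infty\le\delta_*$ has the form $V_\beta(\by)\circ g$ with $\by\in O$ and $g\in G$.
\item[(ii)] $\Phi_\infty(\by)=J(\{V_\infty(\by)>h\})$, and
\[
\sup_O|\nabla\Phi_\beta-\nabla\Phi_\infty|\le Cd_\beta,\qquad \|V_\beta(\by)-u_\infty\|_\infty\le C(|\by|+d_\beta).
\]
Moreover, $V_\beta(\by)\to u_\infty$ in $BC^1$ as $\by\to0$ and $\beta\to\infty$.
\item[(iii)] For all large $\beta$ there are regular bump solutions $u_\beta$, converging to $u_\infty$ in $BC^1$, in each of the following cases:
\begin{itemize}
\item[(a)] $0$ is an isolated zero of $\nabla\Phi_\infty$ with non-zero Brouwer index or non-trivial Conley index;
\item[(b)] $0$ is a strict local extremum of $\Phi_\infty$;
\item[(c)] $J(A)>J(\Omega)$ for all bounded $K$-invariant sets $A$ for which $|A\triangle\Omega|$ is small and $|A\triangle g\Omega|>0$ for every $g\in G$.
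\end{itemize}
\end{itemize}
\end{theorem}

Some condition is needed in (iii), see Proposition \ref{prop:one}. To state the last theorem, let
\[
\gamma_0=1-\sup\big(\{0\}\cup\{\lambda<1:\ \lambda\text{ is an eigenvalue of }S\}\big)\in(0,1].
\]

\begin{theorem}\label{th:3}
{\rm(i)} Suppose that $u_\infty$ is non-degenerate and that $S$ has no eigenvalue greater than $1$. For every $\gamma\in(0,\gamma_0)$ there are $\delta,C>0$ with the following property. If $\beta$ is large and $u$ solves \eqref{eq:amari} with $\|u(0)-u_\beta\|_\infty\le\delta$, then for some $g\in G$
\[
\|u(t)-u_\beta\circ g\|_\infty\le Ce^{-\gamma t}\|u(0)-u_\beta\|_\infty,\qquad t\ge0 .
\]

{\rm(ii)} Suppose that $S\psi=\lambda\psi$ with $\lambda>1$ and $\psi\ne0$. Let $u_\beta$ be any solutions of \eqref{eq:H} that converge uniformly to $u_\infty$. There is $\delta>0$ such that, for large $\beta$ and $0<|s|\le\delta$, every solution of \eqref{eq:amari} with $u(0)=u_\beta+s\psi$ satisfies
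\[
\inf_{g\in G}\|u(t)-u_\beta\circ g\|_\infty\ge\delta\quad\text{for some }t\ge0 .
\]
\end{theorem}

\section{Proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{sec:proof}

Fix $a\in(0,h/4)$ such that $\nabla u_\infty\ne0$ on the compact set $\{|u_\infty-h|\le4a\}$. Choose a smooth bounded vector field $Z_0$ with $Z_0\cdot\nabla u_\infty\ge2$ on this set. Put
\[
\Lambda=\{|u_\infty-h|\le3a\},\qquad \delta_0=\min\{a,1/\|Z_0\|_\infty\}.
\]
Take $\zeta\in C_c^\infty$ supported in $\{|u_\infty-h|<4a\}$, with $0\le\zeta\le1$ and $\zeta=1$ near $\Lambda$. Let $\ell_\beta$ be the larger of the two Lipschitz constants in Assumption \ref{ass:f}(3). We always take $\beta$ so large that $\ell_\beta\le1$ and $\ell_\beta\|\omega\|_{L^1}\le1/2$.

By monotonicity, $|f_\beta(t)-f_\infty(t)|\le d_\beta/a$ for $|t-h|\ge a$. Hence, if $u$ and $\tilde u$ are uniformly within $2a$ of $u_\infty$, then
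\begin{equation}\label{eq:far}
|f_\beta(\tilde u)-f_\beta(u)|\le\ell_\beta|\tilde u-u|,\quad |f_\beta(u)-\chi_\Omega|\le d_\beta/a,\quad f_\infty(u)=\chi_\Omega\quad\text{off }\Lambda .
\end{equation}

The proof has five steps.
\begin{itemize}
\item[Step 1.] We estimate and linearize $\cH_\beta$ uniformly in $\beta$.
\item[Step 2.] We solve \eqref{eq:H} up to $m$ Lagrange multipliers.
\item[Step 3.] We show that the multipliers are the gradient of an energy and that $k$ of them are redundant. This gives Theorem \ref{th:2}.
\item[Step 4.] We deduce Theorem \ref{th:1}.
\item[Step 5.] We apply Step 1 to \eqref{eq:amari} and prove Theorem \ref{th:3}.
\end{itemize}
We use the chain rule $\nabla F(u)=F'(u)\nabla u$ a.e.\ for Lipschitz $F:\R\to\R$ and Lipschitz $u$. The values of $F'$ on a null set are irrelevant here, because $\nabla u=0$ a.e.\ on the preimage of a null set.

\subsection*{Step 1}

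\begin{lemma}\label{lem:layer}
Let $\|u-u_\infty\|_\Lip\le\delta_0$ and $\varphi\in\cY$. For every bounded Borel function $q\ge0$ on $\R$,
\begin{equation}\label{eq:layer}
\int_\Lambda|\varphi|\,q(u)\,dx\le C\|\varphi\|_\cY\int_0^{2h}q(t)\,dt .
\end{equation}
For every $v\in B$ with $\|v\|_\infty\le\delta_0$,
\begin{align}
\int|\varphi|\,|f_\beta(u+v)-f_\beta(u)|&\le C\|\varphi\|_\cY\|v\|_\infty,&
\|\cH_\beta(u+v)-\cH_\beta u\|_X&\le C\|v\|_\infty,\label{eq:lip}\\
\int|\varphi|\,|f_\beta(u)-f_\infty(u)|&\le C\|\varphi\|_\cY\,d_\beta,&
\|\cH_\beta u-\cH_\infty u\|_X&\le Cd_\beta.\label{eq:res}
\end{align}
\end{lemma}
\begin{proof}
Let $F(t)=\int_0^tq\chi_{[0,2h]}$. We have $\zeta Z_0\cdot\nabla u\ge\chi_\Lambda$ a.e., and $0<u<2h$ on $\Lambda$. For $\varphi\in W^{1,1}$ this gives
\[
\int_\Lambda|\varphi|q(u)\le\int|\varphi|\zeta Z_0\cdot\nabla F(u)=-\int F(u)\dv(|\varphi|\zeta Z_0)\le C\|\varphi\|_{W^{1,1}}\int_0^{2h}q .
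\]
The choice $\varphi=\zeta$ bounds $\int_\Lambda q(u)$, which settles the case of bounded $\varphi$. This proves \eqref{eq:layer}.

Let $s=\|v\|_\infty$. By monotonicity, $|f_\beta(u+v)-f_\beta(u)|\le q(u)$ with $q(t)=f_\beta(t+s)-f_\beta(t-s)$, and $\int_\R q\le2s$. The first inequality in \eqref{eq:lip} now follows from \eqref{eq:layer} on $\Lambda$ and \eqref{eq:far} off $\Lambda$. The first inequality in \eqref{eq:res} follows in the same way with $q=|f_\beta-f_\infty|$. Taking $\varphi=\omega(x-\cdot)$ and $\varphi=\omega(x-\cdot)-\omega(x'-\cdot)$ bounds the norm $\|\cdot\|_\infty$ and the seminorm $[\,\cdot\,]_1$ of the two differences on the right. It remains to use \eqref{eq:interp}.
\end{proof}

No regularity of $v$ was needed. Applying the lemma at $u_\infty$, we obtain for every compact set $A$
\begin{equation}\label{eq:L1}
\|f_\beta(u)-\chi_\Omega\|_{L^1(A)}\le C_A(\|u-u_\infty\|_\infty+d_\beta)\quad\text{if }u\in B,\ \|u-u_\infty\|_\infty\le\delta_0 .
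\end{equation}
Below, $\eta_\rho\ge0$ is a radial mollifier supported in $\{|x|\le\rho\}$.

\begin{lemma}\label{lem:S}
For $v\in C(\Gamma)$ the integrable function $Sv$ has a representative in $C_0$, and $\|Sv\|_\infty+[Sv]_1\le C\max_\Gamma|v|$. The operator $S$ is compact on $X$, it satisfies $\langle Sv,w\rangle=\langle v,Sw\rangle$, and it is the limit in operator norm of $S_\rho v:=\eta_\rho*Sv$ as $\rho\to0$. Its non-zero eigenvalues are real and semisimple. The corresponding spectral projections have the form $v\mapsto\sum_i\langle v,\phi_i\rangle\phi_i$, where $\{\phi_i\}$ is an orthonormal basis of the eigenspace.
\end{lemma}
\begin{proof}
Use \eqref{eq:layer} with $u=u_\infty$ and $q=s^{-1}\chi_{[h,h+s]}$, and let $s\to0$. By the coarea formula, $\int|\varphi|\,d\sigma\le C\|\varphi\|_\cY$ for $\varphi\in C_c^\infty$. By density, for all $\varphi\in\cY$ we have $\varphi*(v\sigma)\in C_0$ and
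\[
\|\varphi*(v\sigma)\|_\infty\le C\|\varphi\|_\cY\max_\Gamma|v| .
\]
This gives the bounds for $Sv$.

Approximating $\omega$ in $\cY$ by even functions from $C_c^\infty$ shows that $S$ is symmetric and, by the Arzel\`a--Ascoli theorem, compact as a map into $BC$. Compactness on $X$ follows from \eqref{eq:interp}. So does the convergence $S_\rho\to S$, because $\|S_\rho v-Sv\|_\infty\le C\kappa(\rho)\|v\|_\infty$ and $[S_\rho v]_1\le[Sv]_1$.

An eigenfunction $v$ with eigenvalue $\lambda\neq0$ does not vanish identically on $\Gamma$, so symmetry forces $\lambda\in\R$. If $v$ is real and $v=(S-\lambda)w$, then $\langle v,v\rangle=\langle w,(S-\lambda)v\rangle=0$, which is impossible. Hence $\lambda$ is semisimple. The stated map is the identity on the kernel of $S-\lambda$ and vanishes on its range, so it is the spectral projection.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\|u-u_\infty\|_\Lip\le\delta_0$, then $\cH_\beta u\in BC^1$. Uniformly in such $u$, we have $\|\cH_\beta u-u_\infty\|_{C^1}\to0$ as $\|u-u_\infty\|_\infty\to0$ and $\beta\to\infty$.
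\end{lemma}
\begin{proof}
Write $\cH_\beta u-u_\infty=\omega*(\zeta q)+\omega*((1-\zeta)q)$ with $q=f_\beta(u)-\chi_\Omega$. The first term is handled by \eqref{eq:L1} and Lemma \ref{lem:H}(ii). By \eqref{eq:far}, $\|(1-\zeta)q\|_\Lip\le C(d_\beta+\ell_\beta)$. Since $\omega\in L^1$, the second term belongs to $BC^1$ and obeys a bound of the same form.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\epsilon>0$ and $e\in C_c^\infty$. There is $\delta\in(0,\delta_0/3]$ such that the following holds for large $\beta$. If $\|u-u_\infty\|_\Lip\le\delta$, $v\in X$, $r\in B$ and $\|v\|_\infty,\|r\|_\infty\le2\delta$, then
\begin{align}
\|\cH_\beta(u+v+r)-\cH_\beta u-Sv\|_X&\le\epsilon\|v\|_X+C\|r\|_\infty,\label{eq:lin}\\
\Big|\int e\,(f_\beta(u+v)-f_\beta(u))\,dx-\langle e,v\rangle\Big|&\le\epsilon\|v\|_X.\label{eq:lin2}
\end{align}
The constant $C$ does not depend on $\epsilon$.
\end{proposition}
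\begin{proof}
We write $o(1)$ for quantities that tend to zero as $\delta\to0$ and $\beta\to\infty$, uniformly in $u$ and $v$.

First let $v$ be Lipschitz. Put $D=f_\beta(u+v)-f_\beta(u)$ and $\nu=D\,dx-v\sigma$. We claim that for each fixed $\varphi\in\cY$
\begin{equation}\label{eq:weak}
\|\varphi*\nu\|_\infty\le o(1)\|v\|_\Lip .
\end{equation}
By \eqref{eq:lip} and the proof of Lemma \ref{lem:S}, $\|\varphi*\nu\|_\infty\le C\|\varphi\|_\cY\|v\|_\infty$. So we may assume $\varphi\in C_c^\infty$. Given $\tau>0$, choose a vector field $Z\in C_c^\infty$ with $|1-Z\cdot\nabla u_\infty|\le\tau$ on $\Lambda$. With $\varphi_x=\varphi(x-\cdot)$ we have $(\varphi*\nu)(x)=I_1+I_2$, where
\begin{align*}
I_1&=\int\varphi_xD\,(1-Z\cdot\nabla u)\,dy-\int\varphi_xv\,(1-Z\cdot\nabla u_\infty)\,d\sigma,\\
I_2&=\int\varphi_xD\,Z\cdot\nabla u\,dy-\int\varphi_xv\,Z\cdot\nabla u_\infty\,d\sigma .
\end{align*}
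By \eqref{eq:lip} on $\Lambda$ and \eqref{eq:far} off $\Lambda$,
\[
|I_1|\le\big(C_\varphi\tau+C_{\varphi,Z}(\delta+\ell_\beta)\big)\|v\|_\infty .
\]
Let $F$ be a primitive of $f_\beta$ and let $\bar f=\int_0^1f_\beta(u+tv)\,dt$. Then $F(u+v)-F(u)=v\bar f$, so that
\[
D\,\nabla u=\nabla(v\bar f)-f_\beta(u+v)\nabla v .
\]
Integration by parts and \eqref{eq:gauss} give
\[
I_2=\int(\chi_\Omega-\bar f)\,v\dv(\varphi_xZ)\,dy+\int(\chi_\Omega-f_\beta(u+v))\,\varphi_xZ\cdot\nabla v\,dy .
\]
By \eqref{eq:L1} with $A=\supp Z$, we get $|I_2|\le C_{\varphi,Z}(\delta+d_\beta)\|v\|_\Lip$. These bounds are uniform in $x$, and $\tau$ is arbitrary, so \eqref{eq:weak} follows. Since $[\omega*\nu]_1\le C\|v\|_\infty$, inequality \eqref{eq:interp} yields
\begin{equation}\label{eq:weak2}
\|\cH_\beta(u+v)-\cH_\beta u-Sv\|_X\le o(1)\|v\|_\Lip .
\end{equation}

Now let $v\in X$ and $v_1=\eta_\rho*v$. Then
\[
\|v_1\|_\infty\le2\delta,\qquad\|v_1\|_\Lip\le C_\rho\|v\|_\infty,\qquad\|v-v_1\|_\infty\le\kappa(\rho)^{1/2}\|v\|_X .
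\]
If $\delta$ is small in terms of $\rho$, we may apply \eqref{eq:lip} at the point $u+v_1$ with the increment $v-v_1+r$. Together with Lemma \ref{lem:S} and with \eqref{eq:weak2} for $v_1$, this bounds the left side of \eqref{eq:lin} by
\[
\big(C\kappa(\rho)^{1/2}+C_\rho\,o(1)\big)\|v\|_X+C\|r\|_\infty .
\]
Choose first $\rho$, and then $\delta$ and $\beta$. The same splitting, with \eqref{eq:weak} for $\varphi(x)=e(-x)$, proves \eqref{eq:lin2}.
\end{proof}

\subsection*{Step 2}
Choose a basis $\psi_1,\dots,\psi_m$ of $\cN$, orthonormal for $\langle\cdot,\cdot\rangle$, such that
\[
\psi_j=\xi_j\cdot\nabla u_\infty,\qquad\xi_j\in\mathfrak g,\quad j=1,\dots,k.
\]
The measures $\psi_j\sigma$ are linearly independent, so there are $e_i\in C_c^\infty$ with $\langle e_i,\psi_j\rangle=\delta_{ij}$. Averaging over $K$ makes the $e_i$ invariant. On $X\times\R^m$, with the sum norm, define
\begin{align*}
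P_\beta(u,\bc)&=\Big(u-\cH_\beta u-\bc\cdot\be,\ \int\be\,(f_\beta(u)-\chi_\Omega)\,dx\Big),\\
L(v,\bc)&=\big(v-Sv-\bc\cdot\be,\ \langle\be,v\rangle\big).
\end{align*}
The operator $L$ is a compact perturbation of the identity. If $L(v,\bc)=0$, pairing the first component with the $\psi_j$ gives $\bc=0$. Then $v\in\cN$, and the second component gives $v=0$. Hence $L$ is invertible. Note that $L(\sum z_j\psi_j,0)=(0,\bz)$.

Write $w=(u,\bc)$ and $\tilde w=(\tilde u,\tilde\bc)$. By Proposition \ref{prop:lin}, for every $\epsilon>0$ there is $\delta(\epsilon)\in(0,\delta_0/3]$ such that, for large $\beta$,
\begin{equation}\label{eq:strict}
\begin{gathered}
\|P_\beta\tilde w-P_\beta w-L(\tilde w-w)\|\le\epsilon\|\tilde w-w\|\\
\text{if }\ \|u-u_\infty\|_\Lip\le\delta(\epsilon)\ \text{ and }\ \|\tilde u-u_\infty\|_\infty\le\delta(\epsilon).
\end{gathered}
\end{equation}
Put $\epsilon_1=1/(8\|L^{-1}\|)$ and $\delta_1=\delta(\epsilon_1)$. Then
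\begin{equation}\label{eq:inj}
\|\tilde w-w\|\le2\|L^{-1}\|\,\|P_\beta\tilde w-P_\beta w\|\quad\text{if }\|u-u_\infty\|_\Lip\le\delta_1,\ \|\tilde u-u_\infty\|_\infty\le\delta_1 .
\end{equation}

\begin{proposition}\label{prop:aux}
There is $z_0>0$ such that, for large $\beta$ and $|\bz|<z_0$, the equation $P_\beta w=(0,\bz)$ has exactly one solution $w_\beta(\bz)=(U_\beta(\bz),\bc_\beta(\bz))$ with $\|U_\beta(\bz)-u_\infty\|_\infty\le\delta_1$. It satisfies $U_\beta(\bz)\in BC^1$, $\|U_\beta(\bz)-u_\infty\|_{C^1}\le\delta_1$ and
\begin{equation}\label{eq:w}
\|w_\beta(\tilde\bz)-w_\beta(\bz)\|\le C|\tilde\bz-\bz|,\quad\|w_\beta(\bz)-w_\infty(\bz)\|\le Cd_\beta,\quad w_\infty(0)=(u_\infty,0).
\end{equation}
Moreover, $U_\beta(\bz)\to u_\infty$ in $BC^1$ as $\bz\to0$ and $\beta\to\infty$.
\end{proposition}
\begin{proof}
The operator $S$ need not preserve Lipschitz continuity, so we smooth it. Fix $\rho$ with $\|S_\rho-S\|\le\epsilon_1$, and define $L_\rho$ like $L$, with $S_\rho$ in place of $S$. Then $\|L_\rho^{-1}\|\le2\|L^{-1}\|$. For $0<\tau\le\delta_1/2$ consider the closed set
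\[
\mathcal D=\{(u,\bc):\ \|u-u_\infty\|_X+|\bc|\le\tau,\ \|\nabla(u-u_\infty)\|_{L^\infty}\le\delta_1/2\}
\]
and the map $\Psi w=w-L_\rho^{-1}(P_\beta w-(0,\bz))$. By \eqref{eq:strict}, its Lipschitz constant on $\mathcal D$ is at most $2\|L^{-1}\|\cdot2\epsilon_1=1/2$. By \eqref{eq:res}, it moves $(u_\infty,0)$ by at most $C(d_\beta+|\bz|)$.

Suppose that this quantity is at most $\tau/2$, and let $w\in\mathcal D$. Then $(\tilde u,\tilde\bc)=\Psi w$ satisfies the first condition in the definition of $\mathcal D$. The definition of $\Psi$ also gives
\[
\tilde u=\cH_\beta u+S_\rho(\tilde u-u)+\tilde\bc\cdot\be,
\]
so $\|\tilde u-u_\infty\|_{C^1}\le\|\cH_\beta u-u_\infty\|_{C^1}+C_\rho\tau$. By Lemma \ref{lem:smooth} this is at most $\delta_1/2$ if $\tau$ is small and $\beta$ is large. Fix such a $\tau$, and then take $z_0$ small and $\beta$ large. Now $\Psi$ is a contraction of $\mathcal D$ into itself, and its fixed point is the required solution.

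Uniqueness and the first bound in \eqref{eq:w} follow from \eqref{eq:inj}. So does the second, because $\|(P_\beta-P_\infty)w_\infty(\bz)\|\le Cd_\beta$ by \eqref{eq:res}. The last assertion follows from $U_\beta=\cH_\beta U_\beta+\bc_\beta\cdot\be$, \eqref{eq:w} and Lemma \ref{lem:smooth}.
\end{proof}

\begin{remark}\label{rem:C1}
Solutions $u_\beta$ of \eqref{eq:H} that converge uniformly to $u_\infty$ also converge in $BC^1$. Indeed, they lie in $X$ by Lemma \ref{lem:H}, and $P_\beta(u_\beta,0)=(0,\bz_\beta)$ with $\bz_\beta\to0$ by \eqref{eq:L1}. Hence $u_\beta=U_\beta(\bz_\beta)$.
\end{remark}

\subsection*{Step 3}
If $f_\beta(0)>0$, solutions need not vanish at infinity, so we first subtract a background state. For large $\beta$ the map $b\mapsto f_\beta(b)\int\omega$ is a contraction of $[-a,a]$ into itself. Let $b_\beta$ be its fixed point, and put
\[
p=f_\beta(u)-f_\beta(b_\beta),\qquad F(t)=\int_{b_\beta}^t\big(f_\beta(s)-f_\beta(b_\beta)\big)\,ds,
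\]
\[
\cE_\beta(u)=\int\Big((u-b_\beta)\,p-F(u)-\tfrac12\,p\,(\omega*p)\Big)dx .
\]
The functional $\cE_\beta$ is $G$-invariant, and $\cE_\infty(u)=J(\{u>h\})$. Call a pair $(u,e)$ \emph{admissible} if $e\in C_c^\infty$, $u=\cH_\beta u+e$ and $\|u-u_\infty\|_\infty\le2a$.

\begin{lemma}\label{lem:energy}
If $(u,e)$ is admissible, then $p\in L^1$, $u-b_\beta\in C_0$, and $\cE_\beta(u)$ is finite. For two admissible pairs,
\begin{gather}
\|\tilde p-p\|_{L^1}\le2\|\tilde p-p\|_{L^1(\Lambda)}+2\|\tilde e-e\|_{L^1},\label{eq:pp}\\
\Big|\cE_\beta(\tilde u)-\cE_\beta(u)-\frac12\int(e+\tilde e)(\tilde p-p)\Big|\le\frac12\|\tilde u-u\|_\infty\|\tilde p-p\|_{L^1}.\label{eq:trap}
\end{gather}
\end{lemma}
\begin{proof}
We have $u-b_\beta=\omega*p+e$. Off the compact set $A=\{u_\infty\ge h-3a\}$ we can write $p=q\,(u-b_\beta)$ with $|q|\le\ell_\beta$. Put $q=0$ on $A$. Then
\[
p=p\chi_A+qe+q\,(\omega*p).
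\]
The operator $p\mapsto q\,(\omega*p)$ has norm at most $1/2$ on both $L^1$ and $L^\infty$, so the Neumann series shows that $p\in L^1$. Then $u-b_\beta\in C_0$ by Lemma \ref{lem:H}(ii). The energy is finite because $0\le F(u)\le(u-b_\beta)p$.

Off $\Lambda$, \eqref{eq:far} gives $|\tilde p-p|\le\ell_\beta(|\omega|*|\tilde p-p|+|\tilde e-e|)$. Integrating this proves \eqref{eq:pp}.

Since $\omega$ is even, $\int\tilde p\,(\omega*\tilde p)-\int p\,(\omega*p)=\int(\tilde p-p)\,\omega*(p+\tilde p)$. Using the two equations, we find that the expression inside the modulus in \eqref{eq:trap} equals
\[
\int\Big(\tfrac12(p+\tilde p)(\tilde u-u)-\big(F(\tilde u)-F(u)\big)\Big)dx .
\]
By monotonicity, $F(\tilde u)-F(u)$ lies between $p(\tilde u-u)$ and $\tilde p(\tilde u-u)$. So the integrand is at most $\frac12|\tilde p-p||\tilde u-u|$ in modulus.
\end{proof}

For $\bt\in\R^k$ let $g_\bt=\exp(\sum\theta_j\xi_j)\in G$. For $u\in B$ with $\|u-u_\infty\|_\infty\le\delta_0$ put
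\[
\bz_u(\bt)=\int\be\,\big(f_\beta(u\circ g_\bt)-\chi_\Omega\big)=\int(\be\circ g_\bt^{-1})f_\beta(u)-\int_\Omega\be .
\]
This function is smooth, and its derivatives on $|\bt|\le1$ are bounded independently of $u$ and $\beta$. The entries of $D\bz_u(0)$ are $-\int(\xi_j\cdot\nabla e_i)f_\beta(u)$. By \eqref{eq:gauss}, $-\int_\Omega\xi_j\cdot\nabla e_i=\langle e_i,\psi_j\rangle=\delta_{ij}$. Hence \eqref{eq:L1} gives, for $|\bt|\le1$,
\begin{equation}\label{eq:slice}
\begin{aligned}
|\bz_u(0)|&\le C(\|u-u_\infty\|_\infty+d_\beta),\\
|D\bz_u(\bt)-\mathsf E|&\le C(|\bt|+\|u-u_\infty\|_\infty+d_\beta),
\end{aligned}
\end{equation}
where $\mathsf E\bt=(\bt,0)\in\R^k\times\R^{m-k}$.

\begin{proposition}\label{prop:grad}
After decreasing $z_0$, the following holds for large $\beta$ and $|\bz|<z_0$.
\begin{itemize}
\item[(i)] $\nabla_\bz\,\cE_\beta(U_\beta(\bz))=\bc_\beta(\bz)$.
\item[(ii)] If the last $m-k$ components of $\bc_\beta(\bz)$ vanish, then $\bc_\beta(\bz)=0$.
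\end{itemize}
\end{proposition}
\begin{proof}
Let $u=U_\beta(\bz)$, $\bc=\bc_\beta(\bz)$ and $e=\bc\cdot\be$.

(i) Compare $(u,e)$ with the pair that belongs to $\tilde\bz$. By \eqref{eq:w}, \eqref{eq:lip} and \eqref{eq:pp}, both $\|\tilde u-u\|_\infty$ and $\|\tilde p-p\|_{L^1}$ are $O(|\tilde\bz-\bz|)$. Also $\int\be(\tilde p-p)=\tilde\bz-\bz$. So \eqref{eq:trap} reads
\[
\cE_\beta(\tilde u)-\cE_\beta(u)=\tfrac12(\bc+\tilde\bc)\cdot(\tilde\bz-\bz)+O(|\tilde\bz-\bz|^2),
\]
and $\tilde\bc\to\bc$ as $\tilde\bz\to\bz$.

(ii) Let $j\le k$ and $g_t=\exp(t\xi_j)$. Put $\tilde u=u\circ g_t$ and $\tilde e=e\circ g_t$. Since $u-b_\beta\in C_0$, we have $\|\tilde u-u\|_\infty\to0$ as $t\to0$. In particular, $(\tilde u,\tilde e)$ is admissible for small $t$. On the compact set $\Lambda$ we have $|\tilde u-u|=O(t)$. Inequality \eqref{eq:lip} with $v=(\tilde u-u)\chi_\Lambda$, followed by \eqref{eq:pp}, gives $\|\tilde p-p\|_{L^1}=O(t)$.

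Now $\cE_\beta(\tilde u)=\cE_\beta(u)$ and $\int\tilde e\tilde p=\int ep$. Therefore \eqref{eq:trap} yields
\[
o(t)=\int(e+\tilde e)(\tilde p-p)=\int(e\circ g_{-t}-e\circ g_t)\,p=-2t\int(\xi_j\cdot\nabla e)\,p+o(t).
\]
As $\dv\xi_j=0$, we may replace $p$ by $f_\beta(u)$ in the last integral. Thus $\bc^TD\bz_u(0)=0$. By \eqref{eq:slice} and \eqref{eq:w}, the first $k$ rows of $D\bz_u(0)$ form an invertible matrix if $z_0$ is small and $\beta$ is large. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $O=\{|\by|<z_0\}$, $V_\beta(\by)=U_\beta(0,\by)$ and $\Phi_\beta=\cE_\beta\circ V_\beta$. By Proposition \ref{prop:grad}, $\nabla\Phi_\beta(\by)$ consists of the last $m-k$ components of $\bc_\beta(0,\by)$. It vanishes exactly when $\bc_\beta(0,\by)=0$, that is, when $V_\beta(\by)$ solves \eqref{eq:H}. Part (ii) follows from Proposition \ref{prop:aux}.

The function $V_\beta(\by)$ tends to $b_\beta<h$ at infinity. It takes the value $h$ only in $\Lambda$, where $Z_0\cdot\nabla V_\beta(\by)\ge1$. It exceeds $h$ somewhere if $z_0$ is small and $\beta$ is large. So it is a regular bump.

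Let $u$ be a solution with $\|u-u_\infty\|_\infty\le\delta_*$. By \eqref{eq:slice}, for small $\delta_*$ and large $\beta$ the map $\bt\mapsto\bt-\mathsf E^T\bz_u(\bt)$ is a contraction of a fixed small ball into itself. Its fixed point satisfies $\bz_u(\bt)=(0,\by)$ with $|\bt|+|\by|\le C(\delta_*+d_\beta)$. Since $u_\infty\in C_0$, we can arrange that $\by\in O$ and $\|u\circ g_\bt-u_\infty\|_\infty\le\delta_1$. Uniqueness in Proposition \ref{prop:aux} gives $u\circ g_\bt=V_\beta(\by)$. This proves (i).

For (iii) it suffices to show that each small closed ball about $0$ contains a critical point of $\Phi_\beta$ when $\beta$ is large.

(a) If the Brouwer index is non-zero, this follows from the uniform convergence $\nabla\Phi_\beta\to\nabla\Phi_\infty$. For the Conley index we use two facts from \cite{Conley}. An isolating neighbourhood remains isolating, with the same index, under small perturbations of the flow. The empty set has trivial index. For the gradient flow of $\Phi_\infty$, a small ball isolates $\{0\}$. The fields $(1-s)\nabla\Phi_\infty+s\nabla\Phi_\beta$, $0\le s\le1$, are uniformly Lipschitz and uniformly close to $\nabla\Phi_\infty$. So the ball contains a non-empty compact invariant set of the gradient flow of $\Phi_\beta$, and such a set contains a critical point.

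(b) The functions $\Phi_\beta-\Phi_\beta(0)$ converge uniformly to $\Phi_\infty-\Phi_\infty(0)$. So for large $\beta$ they have an extremum in the interior of the ball.

(c) We show that (b) holds. Let $A_\by=\{V_\infty(\by)>h\}$. By \eqref{eq:L1}, $|A_\by\triangle\Omega|\le C|\by|$. If $0$ is not a strict local minimum of $\Phi_\infty$, there are $0\ne\by_j\to0$ and $g_j\in G$ with $\chi_{A_{\by_j}}=\chi_\Omega\circ g_j$ a.e. Then $u_\infty\circ g_j\to u_\infty$ uniformly, by Lemma \ref{lem:H}(ii). Since $0\ne u_\infty\in C_0$, a subsequence of $(g_j)$ converges to an element of the stabilizer $G_0$ of $u_\infty$. The fields $\xi_1,\dots,\xi_k$ span a complement of the Lie algebra of $G_0$ in $\mathfrak g$. So along the subsequence $g_j\in G_0\,g_{\bt_j}$ with $\bt_j\to0$. For $\beta=\infty$ this gives $\bz_{u_\infty}(\bt_j)=(0,\by_j)$. By \eqref{eq:slice}, $\bt_j=0$ for large $j$. Hence $\by_j=0$, a contradiction.
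\end{proof}

\subsection*{Step 4}
\begin{proof}[Proof of Theorem \ref{th:1}]
Here $m=k$, so $\bc_\beta(0)=0$ by Proposition \ref{prop:grad}(ii). Put $u_\beta=U_\beta(0)$. Parts (i) and (ii) are the case $O=\{0\}$ of Theorem \ref{th:2}.

(iii) The function $q=\chi_\Omega-f_\beta(u_\infty)$ is non-negative on $\Omega$ and vanishes a.e.\ off $\Omega$. Since $\omega$ is even,
\[
\int_\Omega(u_\infty-\cH_\beta u_\infty)=\int q\,(\omega*\chi_\Omega)=\int q\,u_\infty\ge h\int q .
\]
By the coarea formula, there are $c>0$ and $s\in(0,h)$, independent of $\beta$, such that $\int q\ge c\int_h^{h+s}(1-f_\beta)$. As $1-f_\beta$ is non-increasing, the last integral is at least $sd_\beta/h$. Thus $\|u_\infty-\cH_\beta u_\infty\|_\infty\ge d_\beta/C$. On the other hand, if $u$ is a solution with $\|u-u_\infty\|_\infty\le\delta_0$, then \eqref{eq:lip} gives
\[
\|u_\infty-\cH_\beta u_\infty\|_\infty\le\|u_\infty-u\|_\infty+\|\cH_\beta u-\cH_\beta u_\infty\|_\infty\le C\|u-u_\infty\|_\infty .
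\]
For all other solutions the lower bound is trivial. If $\omega$ is Lipschitz, the $C^1$-bound follows from $\nabla(u_\beta-u_\infty)=\nabla\omega*(f_\beta(u_\beta)-\chi_\Omega)$ and \eqref{eq:L1}, because the second factor is supported in $\Omega\cup\Lambda$.

(iv) With $w_j=(u_j,\bc_j)$ and $\bc_0=0$, the scheme \eqref{eq:scheme} reads $w_{j+1}=w_j-L^{-1}P_\beta w_j$. Let $w^*=(u_\beta,0)$, so that $P_\beta w^*=0$ and $\|w_0-w^*\|\le Cd_\beta$. Fix $\epsilon\le\epsilon_1$. For large $\beta$, \eqref{eq:strict} applies with $w=w^*$ and any $\tilde w$ within $Cd_\beta$ of $w^*$. By induction,
\[
\|w_{j+1}-w^*\|\le\epsilon\|L^{-1}\|\,\|w_j-w^*\| .
\]
Since $\epsilon$ is arbitrary, the error bound follows.

The differences $f_\beta(u_j)-f_\beta(u_\beta)$ are bounded by $1$. They tend to zero in $L^1(\Lambda)$ by \eqref{eq:lip}, and uniformly off $\Lambda$ by \eqref{eq:far}. If $f_\beta=0$ below $h$, they are supported in $\Omega\cup\Lambda$, and Lemma \ref{lem:H}(ii) gives convergence in $BC^1$. If $\omega\in W^{1,1}$, use that lemma on $\Lambda$ and $\nabla\omega\in L^1$ off $\Lambda$.
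\end{proof}

\subsection*{Step 5}
In both parts of Theorem \ref{th:3} we have $u_\beta\to u_\infty$ in $BC^1$, see Remark \ref{rem:C1}. Put $A_t=e^{t(S-I)}$. Equation \eqref{eq:amari} does not smooth the initial value, so we keep track of its rough part separately.

\begin{lemma}\label{lem:flow}
For $T>0$ there is $C_T\ge1$ with the following property. For each $\epsilon\in(0,1)$ there is $\delta_2>0$ such that, for large $\beta$, every solution of \eqref{eq:amari} with
\[
u(0)=u_\beta+v+r,\qquad\|v\|_X+\|r\|_\infty\le\delta_2,
\]
has the form $u(t)=u_\beta+v(t)+e^{-t}r$, where for $0\le t\le T$
\[
\|v(t)\|_X\le C_T(\|v\|_X+\|r\|_\infty),\qquad\|v(t)-A_tv\|_X\le C_T(\epsilon\|v\|_X+\|r\|_\infty).
\]
\end{lemma}
\begin{proof}
We have
\[
v(t)=e^{-t}v+\int_0^te^{s-t}\big(\cH_\beta u(s)-\cH_\beta u_\beta\big)\,ds .
\]
The norm of $X$ is defined through point values, so bounds on it can be integrated. The integrand is bounded in $X$ by Lemma \ref{lem:H}, so $v(\cdot)$ is continuous in $X$. As long as $\|u(s)-u_\beta\|_\infty\le\delta_0$, inequality \eqref{eq:lip} and Gronwall's lemma give the first bound. For small $\delta_2$ it therefore holds on all of $[0,T]$.

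The difference $y(t)=v(t)-A_tv$ satisfies $y(t)=\int_0^te^{s-t}(Sy(s)+R(s))\,ds$, where $\|R(s)\|_X\le\epsilon\|v(s)\|_X+C\|r\|_\infty$ by \eqref{eq:lin}. A second use of Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
(i) We first claim that, for every $\epsilon>0$, all small $\bt$ and all large $\beta$,
\begin{equation}\label{eq:mod}
\Big\|u_\beta\circ g_\bt-u_\beta-\sum\theta_j\psi_j\Big\|_X\le\epsilon|\bt| .
\end{equation}
Indeed, $P_\beta(u_\beta,0)=0$ and $P_\beta(u_\beta\circ g_\bt,0)=(0,\bz_{u_\beta}(\bt))$. By \eqref{eq:slice}, $|\bz_{u_\beta}(\bt)-\bt|\le C(|\bt|+d_\beta)|\bt|$. The function $u_\beta\circ g_\bt$ is uniformly close to $u_\infty$, so \eqref{eq:inj} gives $\|u_\beta\circ g_\bt-u_\beta\|_X\le C|\bt|$. Now \eqref{eq:mod} follows from \eqref{eq:strict} and $L^{-1}(0,\bt)=(\sum\theta_j\psi_j,0)$.

Let $\Pi v=\sum\langle v,\psi_j\rangle\psi_j$. By Lemma \ref{lem:S}, the spectrum of $S-I$ on $\ker\Pi$ lies in $(-\infty,-\gamma_0]$. So we can fix $T$ with
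\[
\|A_T-\Pi\|\le\tfrac12e^{-\gamma T},\qquad e^{-T}\le\tfrac12e^{-\gamma T}.
\]
Let $u(0)=u_\beta+v+r$ be as in Lemma \ref{lem:flow}, and put $\theta_j=\langle v,\psi_j\rangle$. Then $|\bt|\le C\|v\|_X$. Write
\[
u(T)\circ g_\bt^{-1}=u_\beta+\tilde v+\tilde r,\qquad\tilde r=e^{-T}r\circ g_\bt^{-1}.
\]
Then $\tilde v\circ g_\bt=v(T)-(u_\beta\circ g_\bt-u_\beta)$. Lemma \ref{lem:flow} and \eqref{eq:mod} give
\[
\|\tilde v\|_X\le\big(\tfrac12e^{-\gamma T}+(C_T+C)\epsilon\big)\|v\|_X+C_T\|r\|_\infty .
\]
Fix $\epsilon$ with $(C_T+C)\epsilon\le\frac12e^{-\gamma T}$, and put $M_T=2C_Te^{\gamma T}$. Then
\[
\|\tilde v\|_X+M_T\|\tilde r\|_\infty\le e^{-\gamma T}\big(\|v\|_X+M_T\|r\|_\infty\big).
\]
Equation \eqref{eq:amari} is $G$-equivariant, so this step can be repeated indefinitely. Start with $v=0$ and $r=u(0)-u_\beta$, where $M_T\|r\|_\infty$ is small. We obtain motions $g^{(0)}=\mathrm{id}$ and $g^{(j+1)}=g_{\bt_j}\circ g^{(j)}$ with
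\[
|\bt_j|+\sup_{jT\le t\le(j+1)T}\|u(t)-u_\beta\circ g^{(j)}\|_\infty\le Ce^{-\gamma jT}\|r\|_\infty .
\]
Since $\sum|\bt_j|<\infty$, the motions $g^{(j)}$ converge to some $g\in G$. Finally, $\|u_\beta\circ g^{(j+1)}-u_\beta\circ g^{(j)}\|_\infty\le C|\bt_j|$. Summing over the tail proves (i).

(ii) Let $Q$ be the spectral projection of $S$ onto the eigenvalues greater than $1$. By Lemma \ref{lem:S}, $\|Qv\|_X\le C\|v\|_\infty$, and there is $C_1\ge1$ with $\|A_t(I-Q)\|\le C_1$ for all $t\ge0$. Fix $T$ such that $\|A_Tv\|_X\ge(C_1+2)\|v\|_X$ on the range of $Q$.

Put $v_j=u(jT)-u_\beta$, and suppose that
\begin{equation}\label{eq:cone}
\|(I-Q)v_j\|_X\le\|Qv_j\|_X,\qquad\|v_j\|_X\le\delta_2 .
\end{equation}
Use Lemma \ref{lem:flow} with $r=0$ and $\epsilon$ small. Both projections of $v_{j+1}-A_Tv_j$ then have norm at most $\|Qv_j\|_X$. Hence
\[
\|Qv_{j+1}\|_X\ge(C_1+1)\|Qv_j\|_X\ge\|(I-Q)v_{j+1}\|_X .
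\]
So the first condition in \eqref{eq:cone} is preserved, and $\|Qv_j\|_X$ at least doubles. Also $\|v_{j+1}\|_X\le C_T\|v_j\|_X$. Starting from a small $v_0=s\psi$, we reach an index $j$ for which \eqref{eq:cone} holds and $\|v_j\|_X\ge\delta_2/C_T$.

Let $u_\beta+w$ be any solution of \eqref{eq:H}, and suppose that $\tau:=\|v_j-w\|_\infty\le\delta_2$. If $\delta_2$ was chosen small, \eqref{eq:lip} and \eqref{eq:lin} give $\|w\|_X\le C\|w\|_\infty$ and $\|(I-S)w\|_X\le\epsilon\|w\|_X$. Since $I-S$ is invertible on the range of $Q$, we get $\|Qw\|_X\le C\epsilon(\|v_j\|_X+\tau)$. Therefore
\[
\tfrac12\|v_j\|_X\le\|Qv_j\|_X\le C\tau+C\epsilon(\|v_j\|_X+\tau).
\]
Here $C$ does not depend on $\epsilon$, so we may assume $C\epsilon\le1/4$. Then $\tau$ is bounded below by a positive constant independent of $\beta$ and $s$. It remains to take $u_\beta+w=u_\beta\circ g$.
\end{proof}

\section{Applications}\label{sec:appl}
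Unless stated otherwise, $K=\{\mathsf I\}$. Uniqueness and stability thus refer to arbitrary bounded perturbations.

\subsection{Radial bumps and the FitzHugh--Nagumo equation}
Let $n\ge2$, let $\omega$ be radial, and let $\Omega$ be the ball $B_R$. Then $\omega$ is continuous off the origin, and the approximation in Lemma \ref{lem:S} shows that $Sv$ is given at every point by the surface integral. On $\Gamma$, the operator $S$ multiplies spherical harmonics of degree $l$ by a number $\lambda_l$. For $n=2$ this is the mode decomposition used in \cite{OLC,DH}. The space $\cT$ corresponds to $l=1$, so $\lambda_1=1$. Non-degeneracy means that $\lambda_l\ne1$ for $l\ne1$.

\begin{proposition}\label{prop:radial}
Let $\omega$ satisfy Assumption \ref{ass:omega} and be positive, radial and strictly decreasing. For each $h\in(0,\frac12\int\omega)$ there is $R$ such that $\omega*\chi_{B_R}$ is a regular bump solution for $\beta=\infty$. For this solution $\lambda_0>1$ and $\sup_{l\ge2}|\lambda_l|<1$.
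\end{proposition}
\begin{proof}
We use a standard reflection argument. Let $y^*$ be the reflection of $y$ in the plane $\{y_1=0\}$. Then $\omega^-(x,y):=\omega(x-y)-\omega(x-y^*)$ is symmetric, and positive for $x_1,y_1>0$. Let $\Gamma^+=\{|y|=R,\ y_1>0\}$ and $u=\omega*\chi_{B_R}$. Integrating with respect to surface measure, we have
\[
\partial_1u(x)=-\frac1R\int_{\Gamma^+}\omega^-(x,y)\,y_1<0\qquad\text{for }x_1>0 .
\]
So $u$ is a regular bump solution for the threshold $h(R)=u|_{|x|=R}$. This number is the integral of $\omega$ over a ball of radius $R$ whose boundary contains the origin. It increases continuously from $0$ to $\frac12\int\omega$.

At $x=(R,0,\dots,0)$ we find $\lambda_0-\lambda_1=\int\omega(x-y)(1-y_1/R)\,d\sigma(y)>0$. For $l\ge2$ the harmonic $\psi=\operatorname{Im}(x_2+ix_1)^l$ is odd in $x_1$ and orthogonal to $x_1$. So it changes sign on $\Gamma^+$, and
\[
|\lambda_l|\int_{\Gamma^+}|\psi|\,x_1\,d\sigma<\int_{\Gamma^+}\int_{\Gamma^+}\omega^-(x,y)\,|\psi(y)|\,x_1\,d\sigma(x)\,d\sigma(y)=\int_{\Gamma^+}|\psi|\,y_1\,d\sigma .
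\]
Thus $|\lambda_l|<1$. Finally, $\lambda_l\to0$ by compactness.
\end{proof}

Theorem \ref{th:1} therefore applies to \eqref{eq:FN} for all $n\ge2$ and $0<h<1/(2\alpha^2)$, with no further hypothesis to check. As equilibria of \eqref{eq:amari}, these bumps are unstable by Theorem \ref{th:3}(ii).

\subsection{Stable spots of the neural field model}

\begin{proposition}
Let $n\ge2$ and $R>0$. There is a non-empty open interval of values $M>0$ with the following property. For all large $\varrho$, the kernel \eqref{eq:DoG} and a suitable $h>0$ admit a regular bump solution with $\Omega=B_R$ to which Theorems \ref{th:1} and \ref{th:3}{\rm(i)} apply.
\end{proposition}
\begin{proof}
We mark by $+$ the quantities of Proposition \ref{prop:radial} for the kernel $e^{-|x|^2}$. The ratio $h_+(R)/|B_R|$ is the mean of $e^{-R^2|x-y|^2}$ over $y\in B_1$, where $|x|=1$. Its derivative in $R$ is negative. So we can choose $M>0$ with
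\[
\frac{h_+'(R)}{|\partial B_R|}<M<\frac{h_+(R)}{|B_R|}.
\]
As $\varrho\to\infty$, the radial function $u=\omega*\chi_{B_R}$ tends to $u_+-M|B_R|$ in $C^1$ on bounded sets. Its value $h$ on $\partial B_R$ therefore tends to $h_+(R)-M|B_R|>0$. Also $u\le u_+\in C_0$. Hence, for large $\varrho$, $u$ is a regular bump with $\{u>h\}=B_R$.

On $\Gamma\times\Gamma$ the second Gaussian in \eqref{eq:DoG} tends uniformly to a constant, and a constant kernel acts only on the mode $l=0$. Thus $\lambda_l\to\lambda_l^+$ uniformly in $l\ge1$. Differentiating $h_+$ gives $h_+'(R)=(\lambda_0^+-1)|\nabla u_+|$, with the gradient taken on $\Gamma$. Therefore
\[
\lambda_0\to\lambda_0^+-\frac{M|\partial B_R|}{|\nabla u_+|}=1+\frac{h_+'(R)-M|\partial B_R|}{|\nabla u_+|}<1 .
\]
So for large $\varrho$ we have $\lambda_l<1$ for all $l\ne1$.
\end{proof}

In particular, for these parameters the Amari equation with a steep logistic firing rate has an exponentially orbitally stable spot.

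\subsection{Asymmetric and degenerate bumps on the line}
Let $n=1$, $W(x)=\int_0^x\omega$ and $\Gamma=\{b_1<\dots<b_{2N}\}$. Then
\[
u_\infty(x)=\sum_j(-1)^{j+1}W(x-b_j),\qquad|u_\infty'(b_i)|=\sum_j(-1)^{i+j}\omega(b_i-b_j).
\]
Writing $v(b_i)=u_\infty'(b_i)\,y_i$, we obtain
\begin{equation}\label{eq:form}
\langle(I-S)v,v\rangle=\sum_{i<j}(-1)^{i+j}\omega(b_i-b_j)\,(y_i-y_j)^2 .
\end{equation}
The bump is non-degenerate exactly when this form has rank $2N-1$. Theorem \ref{th:3}(i) applies if the form is also non-negative.

Here is an example without symmetry. Let $h=1$, $(b_1,\dots,b_6)=(0,1,10,11,30,31)$ and $\omega=W'$, where
\[
W(x)=W_0(x)+\epsilon\phi(x)\sin\pi x,\qquad W_0(x)=x(2-|x|)_+^2 .
\]
The function $\phi\in C_c^\infty$ is even, vanishes on $[-2,2]$, and equals $1$ on $[8,32]$.

The function $W_0(x)-W_0(x-1)$ is supported in $[-2,3]$ and is symmetric about $1/2$. It exceeds $1$ on $(0,1)$, because $W_0(x)>x$ there. It is less than $1$ for $x>1$, because $W_0(x)<1$ there. Its slopes at $0$ and $1$ are $\pm5$. So for $\epsilon=0$ the function $u_\infty$ above is a regular bump with crossing points $b_i$. The $\epsilon$-term of $u_\infty$ is small in $C^1$ and vanishes at all integers, so the same is true for small $\epsilon>0$.

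Each coefficient in \eqref{eq:form} equals $1$ or $\epsilon\pi$. Hence Theorems \ref{th:1} and \ref{th:3}(i) give stable bumps $u_\beta$ for all large $\beta$. The two gaps of $\{u_\beta>h\}$ have lengths close to $9$ and $19$, so no translate of $u_\beta$ is even.

For a single interval we obtain a necessary and sufficient condition, which also covers degenerate bumps.

\begin{proposition}\label{prop:one}
Let $u_\infty$ be a regular bump solution with $\Omega=(-s_0/2,s_0/2)$, and let $s_0$ be an isolated zero of $W-h$. The following are equivalent.
\begin{itemize}
\item[(i)] For every family $f_\beta$ satisfying Assumption \ref{ass:f}, there are solutions $u_\beta$ of \eqref{eq:H} that converge uniformly to $u_\infty$.
\item[(ii)] $W-h$ changes sign at $s_0$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (ii) and take $K=\{\pm1\}$. Then $k=0$ and $m\le1$. If $m=0$, apply Theorem \ref{th:1}. If $m=1$, then $\{V_\infty(y)>h\}=(-s/2,s/2)$ for small $y$, with $s\to s_0$ as $y\to0$. The constraint $P_\infty w=(0,y)$ shows that $s\ne s_0$ for $y\ne0$. Since $\Phi_\infty(y)=\int_0^s(h-W)$, case (b) of Theorem \ref{th:2}(iii) applies.

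Now let $W\le h$ near $s_0$. Put $I_\beta=[h,h+1/\beta]$ and $f_\beta(u)=\beta\int_{I_\beta}\chi_{\{u>t\}}\,dt$. Suppose that solutions $u_\beta$ converge uniformly to $u_\infty$. By Remark \ref{rem:C1} they converge in $BC^1$. So for large $\beta$ and $t\in I_\beta$, the set $\{u_\beta>t\}$ is an interval $(l(t),r(t))$ close to $\Omega$. Equation \eqref{eq:H} at $x=r(t')$ reads
\[
t'=\beta\int_{I_\beta}\Big(W\big(r(t')-l(t)\big)-W\big(r(t')-r(t)\big)\Big)dt .
\]
Average over $t'\in I_\beta$. The second term drops out because $W$ is odd, and we get $h+1/(2\beta)\le h$, a contradiction. If $W\ge h$ near $s_0$, use $I_\beta=[h-1/\beta,h]$ instead.
\end{proof}

\section{Conclusions and outlook}\label{sec:out}
For a regular bump that is non-degenerate modulo rigid motions, the step function model correctly predicts existence, local uniqueness and nonlinear stability for all sufficiently steep sigmoids. This holds in any dimension and for any shape. The only object to be analysed is the integral operator $S$ on the boundary of the active region.

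Three questions remain open. We have kept the assumption that $\nabla u_\infty\ne0$ on $\Gamma$, on which Lemma \ref{lem:layer} depends. For degenerate bumps our conditions are only sufficient, except in Proposition \ref{prop:one}. Finally, the theorems cover non-radial bumps for radial kernels in dimension $n\ge2$, but we have not verified non-degeneracy for a specific bump of this kind.

\end{document}
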